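\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{dfn}[theorem]{Definition}
\newtheorem{prob}[theorem]{Problem}
\newcommand{\eps}{\varepsilon}
\newcommand{\PP}{\mathbb P}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cC}{\mathcal C}
\newcommand{\cK}{\mathcal K}

\begin{document}

\title[Powers of Hamiltonian cycles in randomly augmented graphs]{Powers of Hamiltonian cycles in randomly augmented graphs -- the exponent for every minimum degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We ask how large $p$ has to be for $G\cup G(n,p)$ to contain the $m$-th power of a Hamiltonian cycle whenever $G$ is an $n$-vertex graph with minimum degree at least $\alpha n$. For \emph{every} $\alpha\in(0,1)$ and all $m\ge C(1-\alpha)^{-3}$, where $C$ is an absolute constant, we show that the answer is $n^{-1/\rho+o(1)}$, with $\rho$ an explicit, continuous and strictly decreasing function of $\alpha$. This gives the exact dependence of the exponent on $\eps$ for $\alpha=1/2+\eps$, as well as the $(k,m)$-Dirac over-thresholds for every $k$ and all but finitely many $m$.
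\end{abstract}

\maketitle

\section{Introduction}

This paper is about the randomly augmented graphs of Bohman, Frieze, and Martin~\cite{BFM}, that is, unions of a dense graph $G$ with the random graph $G(n,p)$. Powers of Hamiltonian cycles in this model have been studied in \cite{BMPP,DRRS,NT,ADRRS,BPSS,ADR,NP,ADR2}. The \emph{$m$-th power} of a graph is obtained by joining every two vertices whose distance is at most $m$, and an \emph{$m$-path} is the $m$-th power of a path. We write $\cC^m_n$ for the family of $n$-vertex graphs containing the $m$-th power of a Hamiltonian cycle. By a theorem of Koml\'os, S\'ark\"ozy, and Szemer\'edi~\cite{KSS}, no random edges are needed when $\delta(G)\ge\frac m{m+1}n$ and $n$ is large.

\subsection{Exponents and over-thresholds}

Fix $m$. We say that $p=p(n)$ \emph{suffices at $\alpha$} if $\PP(G\cup G(n,p)\in\cC^m_n)\to1$ for every sequence of $n$-vertex graphs $G$ with $\delta(G)\ge\alpha n$. We say that $p$ \emph{fails at $\alpha$} if this probability tends to $0$ for some such sequence. A number $\eta=\eta_m(\alpha)$ is the \emph{exponent at $\alpha$} if, for every $\mu>0$,
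\begin{itemize}
\item[(i)] $n^{-\eta+\mu}$ suffices at $\alpha$, and
\item[(ii)] $n^{-\eta-\mu}$ fails at $\alpha$.
\end{itemize}

B\"ottcher, Montgomery, Parczyk, and Person \cite{BMPP} proved that for $m\ge2$ and $\alpha>0$ the probability $n^{-1/m-\mu}$ suffices for some $\mu>0$, and they asked for the optimal $\mu$. For $m=2$ this was settled by B\"ottcher, Parczyk, Sgueglia, and Skokan \cite{BPSS}, and $\eta_2$ is a step function. For $m\ge3$ and $\alpha>\frac1{m+1}$, Nenadov and Pham \cite{NP} bounded the threshold by $O(n^{-1/(m-1)})$.

Most of the other results concern $\alpha=\frac k{k+1}+\eps$, with $k\ge1$ an integer and $\eps$ small. For a number of pairs $(k,m)$, including all with $k<m\le 2k+1$, the threshold was found in \cite{DRRS,NT,ADRRS}, and its order does not depend on $\eps$. Antoniuk, Dudek, and Ruci\'nski \cite{ADR} showed that this is not the typical behavior. In their terminology, $\bar d_{k,m}(n)=n^{-\eta}$ is the \emph{$(k,m)$-Dirac over-threshold} if for every $\eps>0$ there is $\mu>0$ such that $n^{-\eta-\mu}$ suffices at $\frac k{k+1}+\eps$, while for every $\mu>0$ there is $\eps>0$ such that $n^{-\eta-\mu}$ fails at $\frac k{k+1}+\eps$. Put
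\[
\hat f_{k,m}(x)=\frac1x\left(\binom x2+\binom{m-kx+1}2\right).
\]
Let $\ell_{k,m}$ be the least positive integer minimizing $\hat f_{k,m}$, let $\lambda_{k,m}=\sqrt{m(m+1)/(k^2+1)}$ be the positive real minimizing it, and write $\ell_m=\ell_{1,m}$. The main result of \cite{ADR} is that
\[
\bar d_{1,m}(n)=n^{-1/\hat f_{1,m}(\ell_m)}\qquad\text{for $m=7$ and $m\ge10$.}
\]

Two problems were left open there. The first \cite[Problem 6.1]{ADR} is to locate the threshold for a fixed $\eps$, since the above result describes only the limit $\eps\to0$. The second \cite[Problem 6.2]{ADR} is to find the over-thresholds for $k\ge2$. The same authors recently proved in \cite{ADR2} that, for $k\ge2$ and large $m$,
\begin{equation}\label{eq:ADR2}
n^{-1/\hat f_{k,m}(\lambda_{k,m})}\le\bar d_{k,m}(n)\le n^{-1/\hat f_{k,m}(\ell_{k,m})},
\end{equation}
provided the over-threshold exists. These bounds meet only when $\lambda_{k,m}$ is an integer, which amounts to a Pell equation.

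\subsection{Main results}

We determine $\eta_m(\alpha)$ for every $\alpha\in(0,1)$ and all large $m$. The formula is obtained from $\hat f_{k,m}$ by replacing $k$ with the real number
\[
\kappa=\frac{\alpha}{1-\alpha}
\]
and interpolating the binomial coefficients \emph{linearly}. Let $T(x)=\sum_{i\ge0}\max\{x-i,0\}$. This convex function vanishes for $x\le0$, equals $\binom{x+1}2$ at positive integers, and is linear between consecutive integers. Define
\[
f_{\kappa,m}(x)=\frac{T(x-1)+T(m-\kappa x)}x\qquad\text{and}\qquad\rho_m(\kappa)=\min_{x>0}f_{\kappa,m}(x).
\]
The minimum is easy to locate. Let
\begin{equation}\label{eq:ell}
\ell=\min\bigl\{x>0:\ T(\lfloor x\rfloor)+T(\lfloor\kappa x\rfloor)\ge T(m)\bigr\},\qquad g=\kappa\ell,\qquad r=m-g,
\end{equation}
and put $\tau=\sqrt{1+\kappa^2}-\kappa$.

\begin{prop}\label{prop:rho}
Let $0<\kappa<m$ and $\rho=\rho_m(\kappa)$.
\begin{itemize}
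\item[(a)] We have $\rho=f_{\kappa,m}(\ell)$ and $\max\{\ell,g\}\le m\le\lfloor\ell\rfloor+\lfloor g\rfloor$. At least one of $\ell$ and $g$ is an integer.
\item[(b)] On $(0,m)$ the function $\rho_m$ is positive, $m$-Lipschitz, and strictly decreasing.
\item[(c)] With absolute implied constants,
\[
\ell\sqrt{1+\kappa^2}=m+O(1),\qquad r=\tau\ell+O(1),\qquad\rho=\frac{\ell^2+r^2}{2\ell}+O(1)=\tau m+O(1).
\]
\end{itemize}
\end{prop}

\noindent The calculations are in Appendix \ref{app}. Our main results are the following two theorems.

\begin{theorem}\label{thm:lower}
For every integer $m\ge2$ and every $0<\alpha<\frac m{m+1}$ there are $c>0$ and $n$-vertex graphs $G_\alpha$ with $\delta(G_\alpha)\ge\alpha n$ such that for all $p\le cn^{-1/\rho_m(\kappa)}$
\[
\lim_{n\to\infty}\PP(G_\alpha\cup G(n,p)\in\cC^m_n)=0.
\]
\end{theorem}

\begin{theorem}\label{thm:upper}
There is an absolute constant $C$ with the following property. Let $\alpha\in(0,1)$, $m\ge C(1-\alpha)^{-3}$, and $\mu>0$. Then for all $n$-vertex graphs $G$ with $\delta(G)\ge\alpha n$ and all $p\ge n^{-1/\rho_m(\kappa)+\mu}$
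\[
\lim_{n\to\infty}\PP(G\cup G(n,p)\in\cC^m_n)=1.
\]
\end{theorem}

\begin{cor}\label{cor:main}
For all $\alpha\in(0,1)$ and $m\ge C(1-\alpha)^{-3}$ we have $\eta_m(\alpha)=1/\rho_m(\kappa)$.
\end{cor}

\noindent This answers the question from \cite{BMPP} for large $m$. In contrast with the case $m=2$, the exponent has no jumps in this range. Near $\alpha=1/2$ we obtain the exponent sought in \cite[Problem 6.1]{ADR}; see Appendix \ref{app} for the evaluation.

\begin{cor}\label{cor:eps}
Let $m$ be sufficiently large and $f=\hat f_{1,m}(\ell_m)$. For all $0\le\eps\le\frac1{4m+2}$,
\[
\frac1{\eta_m(1/2+\eps)}=f-\frac{4\eps}{1-2\eps}\max\{m-\ell_m,\ \ell_m-1-f\}.
\]
\end{cor}

Since $\rho_m$ is continuous and strictly decreasing, Corollary \ref{cor:main} also solves \cite[Problem 6.2]{ADR} for every $k$ and all but finitely many $m$. Note that $g$ is an integer whenever $\kappa$ is.

\begin{cor}\label{cor:over}
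For all integers $k\ge1$ and $m>C(k+1)^3$ the $(k,m)$-Dirac over-threshold exists, and
\[
\bar d_{k,m}(n)=n^{-1/\rho_m(k)},\qquad\text{where}\quad\rho_m(k)=\min_{j\in[m]}f_{k,m}(j/k).
\]
\end{cor}

For $k\ge2$ neither bound in \eqref{eq:ADR2} is the truth in general, because the optimal structure may mix cliques of two sizes (see Section \ref{sec:rem}\,I). Our results leave a factor $n^{o(1)}$ in the threshold undetermined, and we have not computed $C$. In particular, they do not replace the results of \cite{ADR,ADR2} for small $m$.

\section{Lower bound -- The proof of Theorem \ref{thm:lower}}

The lower bound in \cite{ADR} counts the edges of an $m$-path inside both classes of a partition. We count the edges inside one class of a prescribed size.

\begin{lemma}\label{lem:path}
Let $P$ be an $m$-path whose vertex set is partitioned into nonempty sets $A$ and $B$ with $|B|=\kappa|A|$. Then
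\[
|E(P[A])|\ge\rho_m(\kappa)|A|-m(m+1).
\]
\end{lemma}

\noindent We prove this lemma in Section \ref{sec:path}.

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Obtain $G_\alpha$ from $K_n$ by deleting all edges inside a set $A$ of size $\lfloor(1-\alpha)n\rfloor$, and let $\rho=\rho_m(\kappa)$. If $G_\alpha\cup G(n,p)\in\cC^m_n$, then $P[A]\subseteq G(n,p)$ for some spanning $m$-path $P$. Since $(n-|A|)/|A|=\kappa+O(1/n)$, Lemma \ref{lem:path} and Proposition \ref{prop:rho}(b) show that $P[A]$ has at least $\rho|A|-O(1)$ edges.

The graph $P[A]$ is determined by the places that $A$ occupies on $P$ and by the order of $A$. Hence the probability in question is at most
\[
2^nn^{|A|}\bigl(cn^{-1/\rho}\bigr)^{\rho|A|-O(1)}=2^nc^{\rho|A|}n^{O(1)},
\]
which tends to $0$ if $c$ is small enough.
\end{proof}

\section{Proof of Lemma \ref{lem:path}}\label{sec:path}

We use one of the shifting operations from the proof of \cite[Lemma 2.2]{ADR}, namely the one that preserves the sizes of both classes.

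\begin{proof}[Proof of Lemma \ref{lem:path}]
Encode the partition by a word $w_1w_2\dots$ in the letters $A$ and $B$. Let $D$ be the number of pairs $i<j\le i+m$ with $w_i=A$ and $w_j=B$. Counting the edges that go from $A$ to the right gives
\begin{equation}\label{eq:D}
|E(P[A])|\ge m|A|-T(m)-D.
\end{equation}
We bound $D$ over all words with $|A|$ letters $A$ and $|B|$ letters $B$. Some word maximizing $D$ starts with $A$, since initial $B$'s can be moved to the end. Among these words choose one whose sequence of run lengths $x_1,\dots,x_h$ is lexicographically largest. We claim that
\begin{equation}\label{eq:runs}
x_i+x_{i+1}\ge m\qquad\text{for all }i\le h-2.
\end{equation}

Let $i$ be the first index violating \eqref{eq:runs}. Move the first letter of run $i+2$ to the end of run $i$ by adjacent swaps. These take place at pairs $(j,j+1)$, where $j$ ranges over the original places of run $i+1$. A swap $BA\to AB$ at $(j,j+1)$ changes $D$ by
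\[
1-\mathbf 1[w_{j+1+m}=B]-\mathbf 1[w_{j-m}=A],
\]
and a swap $AB\to BA$ changes it by the opposite amount. If $i=1$, the place $j-m$ does not exist. If $i>1$, it lies in run $i-1$, because $x_i+x_{i+1}<m\le x_{i-1}+x_i$. So the last indicator is $0$ when we move an $A$, and it is $1$ when we move a $B$. In both cases $D$ does not decrease. The new sequence of run lengths starts with $x_1,\dots,x_{i-1},x_i+1$, a contradiction. This proves \eqref{eq:runs}.

Let $J=\lceil h/2\rceil$, and put $x_{h+1}=0$. By \eqref{eq:runs}, every pair counted by $D$ lies in runs $2j-1$ and $2j$ for some $j\le J$. By inclusion and exclusion, a run of $a$ letters $A$ followed by $b$ letters $B$ contributes
\[
T(m)-T(m-a)-T(m-b)+T(m-a-b).
\]
The last term vanishes for $j<J$ and is at most $T(m)$ for $j=J$. With $x=|A|/J$, Jensen's inequality gives
\[
D\le J\bigl(T(m)-T(m-x)-T(m-\kappa x)\bigr)+T(m).
\]
Thus, by \eqref{eq:D}, $|E(P[A])|\ge\varphi(x)|A|-2T(m)$, where
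\[
\varphi(x)=m-\frac{T(m)-T(m-x)-T(m-\kappa x)}x.
\]
For $x\le m$ we have $mx-T(m)+T(m-x)=T(x-1)$, so $\varphi(x)=f_{\kappa,m}(x)$. For $x\ge m$ we have $T(m-x)=0$, and the function $T(m)-T(m-\kappa x)$ is concave and vanishes at $0$, so $\varphi(x)\ge\varphi(m)$. In either case $\varphi(x)\ge\rho_m(\kappa)$.
\end{proof}

\section{Upper bound -- The proof of Theorem \ref{thm:upper}}

We construct a random cyclic ordering of $V(G)$ in which the edges missing from $G$ form a graph of small density, and then find these edges in $G(n,p)$ by a spreadness argument. Nenadov and Pham \cite{NP} used this strategy for $\alpha$ near $\frac1{m+1}$, building on \cite{PSSS}. The new ingredients are the choice of the pattern and Lemmas \ref{lem:comb} and \ref{lem:connect} below.

By the continuity of $\rho_m$, we may decrease $\alpha$ slightly. So it is enough to prove the following statement.
\begin{itemize}
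\item[$(*)$] \emph{Let $\kappa>0$ be rational but not an integer, $\alpha=\kappa/(1+\kappa)$, $m\ge C(1+\kappa)^3$, and $\xi,\nu>0$. Then $p=n^{-1/(\rho_m(\kappa)+\nu)}\log^2n$ suffices at $\alpha+3\xi$.}
\end{itemize}
In Sections 4--6 we fix such $\kappa$ and $m$, take $\ell,g,r$ from \eqref{eq:ell}, and put
\[
\rho=\rho_m(\kappa),\qquad k=\lfloor\kappa\rfloor,\qquad\theta=\kappa-k\in(0,1),\qquad q=k+2.
\]
The number $\ell$ is rational. Since $\frac1{2(1+\kappa)}\le\tau\le1$, Proposition \ref{prop:rho} gives, for large $C$,
\begin{equation}\label{eq:large}
\frac{r^2}\ell\ge\frac C5,\qquad\tau\rho\ge\frac C5(1+\kappa),\qquad\lceil r\rceil\le\lfloor\ell\rfloor,\qquad\ell+1\le2\rho\le4\ell.
\end{equation}

The \emph{maximum density} $m_F$ of a possibly infinite graph $F$ is the supremum of $e(U)/(|U|-1)$ over finite vertex sets $U$ with $|U|\ge2$, where $e(U)$ is the number of edges inside $U$. It is enough to consider connected sets $U$. We call $F$ \emph{sparse} if $m_F\le\rho$.

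Our pattern consists of blocks of length $\ell$ separated by gaps of length $g$. As these numbers need not be integers, we draw it on the real line.

\begin{dfn}
A \emph{comb} is a union of intervals $[z_j,z_j+\ell)$, $j\in\ZZ$, where $z_{j+1}-z_j=\ell+g$ for $j\ne0$ and $z_1-z_0\ge\ell+g$. The \emph{graph of the comb} has the integers of the comb as vertices, two of them being adjacent if they differ by at most $m$.
\end{dfn}

Let $\ell_j$ and $g_j$ be the numbers of integers in the $j$-th interval of a comb and in the gap after it. If $J\not\ni0$ is a finite set of consecutive indices, then $\sum_{j\in J}(\ell_j+g_j)$ is within $1$ of $|J|(\ell+g)$. One of $\ell$ and $g$ is an integer, so $\ell_j=\ell$ throughout $J$ or $g_j=g$ throughout $J$. Consequently,
\begin{equation}\label{eq:disc}
\Bigl|\sum_{j\in J}(\ell_j-\ell)\Bigr|\le1\qquad\text{and}\qquad\Bigl|\sum_{j\in J}(g_j-g)\Bigr|\le1.
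\end{equation}

\begin{lemma}\label{lem:comb}
The graph of a comb is sparse, and it remains sparse when one new vertex of degree at most $5\ell$ is added.
\end{lemma}

\begin{dfn}
Let $R$ be a graph. A \emph{layout} is a partition of $\RR$, or of a circle $\RR/N\ZZ$ with $N$ an integer, into intervals $[a,b)$ labeled by vertices of $R$. We write $v^a$ for an interval of length $a$ with label $v$. The integer points are called \emph{positions}, and they inherit the labels. The \emph{defect graph} joins two positions at distance at most $m$ if their labels are equal or nonadjacent in $R$. A layout of $\RR$ is \emph{sparse} if the defect graphs of all its translates are sparse.
\end{dfn}

For an ordered $q$-clique $K=(v_1,\dots,v_q)$ of $R$, let $\Lambda_K$ be the periodic layout with period
\[
v_1^\ell\,v_2^\ell\cdots v_{q-1}^\ell\,v_q^{\theta\ell}.
\]
The period has length $\ell+g$, so each label occupies a subset of a comb. By Lemma \ref{lem:comb}, $\Lambda_K$ is sparse. Let $\omega_K$ be the probability vector on $V(R)$ equal to $1-\alpha$ at $v_1,\dots,v_{q-1}$ and to $\theta(1-\alpha)$ at $v_q$. In a stretch of $\Lambda_K$ of length $N$, the number of positions with label $v$ differs from $\omega_K(v)N$ by an amount bounded independently of $N$. This follows from \eqref{eq:disc} for $v\ne v_q$, and then by subtraction for $v_q$.

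\begin{dfn}
A \emph{link from $K$ to $K'$} is a sparse layout, with intervals of rational lengths, which agrees with a translate of $\Lambda_K$ on a left half-line and with a translate of $\Lambda_{K'}$ on a right half-line.
\end{dfn}

\begin{lemma}\label{lem:connect}
Every graph $R$ with $\delta(R)\ge\alpha|V(R)|$ has a nonempty family $\cK$ of ordered $q$-cliques such that
\begin{itemize}
\item[(a)] for every $q$-clique $X$ and every $v\in X$, some ordering of $X$ ending in $v$ belongs to $\cK$;
\item[(b)] every member of $\cK$ can be reached from every other one by a chain of links.
\end{itemize}
\end{lemma}

\noindent Lemmas \ref{lem:comb} and \ref{lem:connect} are proved in Sections \ref{sec:comb} and \ref{sec:connect}. The next lemma is a weighted fractional form of Koml\'os's tiling theorem \cite{Komlos}. Here and below a vertex counts as its own non-neighbor.

\begin{lemma}\label{lem:tiling}
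Let $w\colon V(R)\to(0,\infty)$ be such that the non-neighbors of any vertex carry at most a $(1-\alpha)$-fraction of the total weight. Then $w$ is a nonnegative combination of the vectors $\omega_K$.
\end{lemma}

\begin{proof}
Let the total weight be $1$. By the separation theorem, it suffices to find, for every $y\colon V(R)\to\RR$, a clique $K$ with $\langle y,\omega_K\rangle\le\langle y,w\rangle$. For $i=1,\dots,q$, let $v_i$ minimize $y$ among the common neighbors of $v_1,\dots,v_{i-1}$. These exist because $(k+1)(1-\alpha)<1$. If $z\in\RR$ and $i$ is the first index with $y(v_i)>z$, then
\[
w(\{y\le z\})\le(i-1)(1-\alpha)\le\omega_K(\{y\le z\}).
\]
If there is no such index, then $\omega_K(\{y\le z\})=1$. So $y$ is stochastically no larger under $\omega_K$ than under $w$.
\end{proof}

We also need the theorem of Frankston, Kahn, Narayanan, and Park \cite{FKNP}, in the following form (see also \cite{PSSS}).

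\begin{theorem}\label{thm:FKNP}
There is an absolute constant $C_0$ for which the following holds. Let $\mathcal H$ be a family of subsets of $E(K_n)$, and suppose that some random member $Z$ of $\mathcal H$ satisfies $\PP(S\subseteq Z)\le p_0^{|S|}$ for all $S\subseteq E(K_n)$. If $p\ge C_0p_0\log n$, then $G(n,p)$ contains a member of $\mathcal H$ with probability $1-o(1)$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
We prove $(*)$. Let $\delta(G)\ge(\alpha+3\xi)n$, let $L$ be an integer that is large in terms of $m$ and $\nu$, and set
\[
\beta=\Bigl(\frac\xi2\Bigr)^{2m},\quad\sigma=\frac\beta8,\quad\zeta=\frac{\xi^q\sigma}{8Lq!}\Bigl(\frac{\beta\xi}4\Bigr)^{2m},\quad\gamma=\frac\zeta4,\quad\eps=\frac{\beta\gamma\xi}{20m}.
\]
In this proof $O(1)$ denotes a quantity bounded independently of $n$.

Call a vertex \emph{typical} for a set $Y$ if it has at least $\xi|Y|/2$ neighbors in $Y$. The degree form of the Regularity Lemma \cite{KS} gives disjoint sets $V_1,\dots,V_t$ of a common size $M$, with $t=O(1)$ and $tM\ge(1-\eps)n$, and a graph $R$ on $[t]$ with $\delta(R)\ge(\alpha+\xi)t$ and the following property. If $ij\in E(R)$ and $Y\subseteq V_j$ has size at least $\eps M$, then all but at most $\eps M$ vertices of $V_i$ are typical for $Y$. Let $\cK$ be given by Lemma \ref{lem:connect}.

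\medskip\noindent\textbf{Step 1: A circular layout.}
Take a closed chain of links that visits all members of $\cK$. Truncate each link on both sides at ends of periods, at distance more than $L$ from its non-periodic part, and concatenate the pieces. The result has rational length. Repeat it until the length is an integer, and call the outcome a \emph{tour}. Join two tours into a circle. At a junction corresponding to $K$ we may insert any number of periods of $\Lambda_K$ whose total length is an integer.

For each $K\in\cK$, insert into the first tour a stretch of $\Lambda_K$ of length $\sigma t^{1-q}M+O(1)$. The first tour now has $a_iM+O(1)$ positions with label $i$, where
\[
a_i=\sigma t^{1-q}\sum_{K\in\cK}\omega_K(i)\le\sigma.
\]
The weights $w(i)=1-\gamma-a_i$ lie in $[1-\xi,1]$, and $1-\alpha-\xi\le(1-\alpha)(1-\xi)$. So Lemmas \ref{lem:tiling} and \ref{lem:connect}(a) give $w=\sum_{K\in\cK}\pi_K\omega_K$ with all $\pi_K\ge0$. For each $K$, insert into the second tour a stretch of $\Lambda_K$ of length $\pi_KM+O(1)$. Every label now occurs at $(1-\gamma)M+O(1)$ positions of the circle.

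In the stretch of $\Lambda_K$ in the first tour, mark at least $\sigma t^{1-q}M/(3L)$ half-integers, at distance at least $2L$ from each other and from the ends of the stretch. These are the \emph{slots of type $K$}. The \emph{frame} of a slot consists of the $2m$ positions nearest to it. A frame position is \emph{minor} if its label is the last vertex of $K$, and \emph{major} otherwise.

Let $F$ be the defect graph together with the slots, each slot being joined to the minor positions of its frame. We claim that
\begin{equation}\label{eq:mF}
m_F\le\rho+\nu.
\end{equation}
Since $m\le\ell+g$, a frame meets at most three intervals with a given label, so a slot has degree at most $3(\ell+1)\le5\ell$. By Lemma \ref{lem:comb} and the definition of a link, every arc of length at most $L$ therefore induces a sparse subgraph of $F$. Now let $U$ be a connected set contained in no such arc. It lies in an arc, possibly the whole circle, of length at most $m|U|$, and so $|U|>L/m$. Cut this arc into at most $2m|U|/L$ arcs of length at most $L$. At most $(m+1)^2$ edges pass over each cut. Hence
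\[
e(U)\le\rho|U|+2m(m+1)^2|U|/L\le(\rho+\nu)(|U|-1)
\]
for large $L$, which proves \eqref{eq:mF}.

\medskip\noindent\textbf{Step 2: Embedding the positions.}
Let $H$ join two positions at distance at most $m$ if their labels are adjacent in $R$. We embed $H$ into $G$ by a random greedy algorithm, as in \cite{KSSb}. We first treat the frames, one after another, and then the rest of the first tour. Finally we treat the second tour, taking positions alternately from its two ends.

For an unembedded position $x$ with label $i$, let $Y(x)$ be the current set of unused vertices of $V_i$ adjacent to the images of all embedded $H$-neighbors of $x$. We choose the image $\phi(x)$ uniformly among the vertices of $Y(x)$ that are typical for $Y(y)$ for all unembedded $H$-neighbors $y$ of $x$.

The size of $Y(x)$ is multiplied at most $2m$ times by a factor of at least $\xi/2$. Apart from that, it drops by at most one whenever a position with the same label is embedded. So if $x$ is within distance $m$ of the first tour, then $|Y(x)|\ge\beta M-\sigma M-O(1)$ until $x$ is embedded. For any other $x$, we have $|Y(x)|\ge\gamma M-O(1)$ until its first $H$-neighbor is embedded, and $x$ is embedded at most $2m$ steps later. Thus $|Y(x)|\ge\beta\gamma M/2$ at all times, and each step has at least
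\begin{equation}\label{eq:choices}
\beta\gamma M/2-2m\eps M\ge\beta\gamma M/4
\end{equation}
choices.

\medskip\noindent\textbf{Step 3: Inserting the remaining vertices.}
A slot \emph{accepts} $v\in V(G)$ if all major positions of its frame are mapped into $N_G(v)$. Fix $v$, and let $I$ be the set of those $i$ with $|N_G(v)\cap V_i|\ge\xi M$. Then $|I|\ge(\alpha+\xi)t$. Any $k+1$ subsets of $[t]$ of this size have at least $\xi t$ common elements. So $R$ has at least $(\xi t)^q$ ordered $q$-cliques whose first $q-1$ vertices lie in $I$. By Lemma \ref{lem:connect}(a), at least $(\xi t)^q/q!$ of them belong to $\cK$. There are at least $\xi^q\sigma n/(4Lq!)$ slots of these types.

Consider one such slot, and condition on the history before its frame is embedded. For $x$ in the frame, let $Y'(x)=Y(x)\cap N_G(v)$ if $x$ is major and $Y'(x)=Y(x)$ otherwise. No $H$-neighbor of the frame has been embedded yet, so initially $|Y'(x)|\ge\xi M/2$. Call a permitted choice of $\phi(x)$ \emph{good} if it lies in $Y'(x)$ and is typical for $Y'(y)$ for all unembedded $H$-neighbors $y$ of $x$ in the frame. As long as all choices have been good, the next step has at least
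\[
\beta\xi M/2-2m-4m\eps M\ge\beta\xi M/4
\]
good choices. Hence the slot accepts $v$ with conditional probability at least $(\beta\xi/4)^{2m}$.

The number of slots accepting $v$ thus dominates a binomial variable with mean at least $2\zeta n$. By Chernoff's bound, with probability at least $1/2$ every vertex is accepted by at least $\zeta n$ slots. We condition on this event. At most $(\eps+\gamma)n+O(1)\le\zeta n/2$ vertices are unused. Assign them, one by one, to uniformly random free slots that accept them, and extend $\phi$ accordingly.

The positions and the occupied slots define a cyclic ordering of $V(G)$. Let $Z$ be the image under $\phi$ of the edges of $F$ between these points. Two vertices at distance at most $m$ in the ordering correspond either to two positions at distance at most $m$, or to a slot and a position of its frame. In both cases they are adjacent in $G$ or in $Z$. Hence $G\cup Z\in\cC_n^m$.

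\medskip\noindent\textbf{Step 4: Spreadness.}
By \eqref{eq:choices}, and since each assignment in Step 3 had at least $\zeta n/2$ choices, there is $C_1=O(1)$ such that
\[
\PP\bigl(\phi(x_1)=v_1,\dots,\phi(x_j)=v_j\bigr)\le(C_1/n)^j
\]
for all distinct $x_1,\dots,x_j\in V(F)$ and all $v_1,\dots,v_j$. (The conditioning costs a factor of at most $2$.) We pass from vertices to edges as in \cite{KMP}. Let $S$ be the edge set of a graph with $j$ vertices, none of them isolated, and $h$ components. This graph has at most $(2n)^h(2m+1)^{j-h}$ embeddings into $F$. If it has any, then $|S|\le(\rho+\nu)(j-h)$ by \eqref{eq:mF}. As $j\le2|S|$, we obtain
\[
\PP(S\subseteq Z)\le(2n)^h(2m+1)^{j-h}(C_1/n)^j\le\bigl(C_2n^{-1/(\rho+\nu)}\bigr)^{|S|}
\]
with $C_2=O(1)$. Theorem \ref{thm:FKNP} now yields $(*)$.
\end{proof}

\section{Proof of Lemma \ref{lem:comb}}\label{sec:comb}

We use the bridges and braids of \cite{ADRRS,ADR}. A \emph{$u$-bridge} between two ordered sets joins the $i$-th last vertex of the first set to the $j$-th vertex of the second whenever $i+j\le u+1$. It has $T(u)$ edges. A \emph{braid} is a sequence of disjoint ordered cliques in which consecutive cliques are joined by bridges. Unlike in those papers, the sizes of the cliques and bridges may vary. In this section and the next one all implied constants are absolute.

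\begin{proof}[Proof of Lemma \ref{lem:comb}]
Put $r_j=m-g_j$ for $j\ne0$ and $r_0=\lceil r\rceil$. Then $\ell_j\in\{\lfloor\ell\rfloor,\lceil\ell\rceil\}$ and $r_j\in\{\lfloor r\rfloor,\lceil r\rceil\}$. As $\lfloor\ell\rfloor+\lfloor g\rfloor\ge m$, no edge joins nonconsecutive intervals of the comb. So the graph of the comb is contained in the infinite braid $B$ whose $j$-th clique $W_j$ has $\ell_j$ vertices and is joined to $W_{j+1}$ by an $r_j$-bridge. We will show that in $B$
\begin{equation}\label{eq:surplus}
e(U)\le\rho|U|-5\ell\qquad\text{whenever }|U|\ge50.
\end{equation}
This implies both assertions, because $\rho\le5\ell$ and a graph with at most $50$ vertices has maximum density at most $25\le\rho$.

Let $w(v)=\deg_B(v)-2\rho$. The $i$-th vertex of $W_j$ has degree
\[
\max\{i-1,r_{j-1}\}+\max\{\ell_j-i,r_j\},
\]
which lies between $\max\{\ell,2r\}-O(1)$ and $\ell+r+O(1)$. Since $2\rho=\ell+r^2/\ell+O(1)$,
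\[
-\frac{\min\{r,\ell-r\}^2}\ell-O(1)\le w(v)\le\frac{r(\ell-r)}\ell+O(1).
\]
In particular, $|w(v)|\le\ell/4+O(1)\le0.29\ell$.

Next, for a finite set $J$ of consecutive indices,
\begin{equation}\label{eq:sumw}
\sum_{j\in J}\sum_{v\in W_j}w(v)=2\sum_{j\in J}\bigl(T(\ell_j-1)+T(r_j)-\rho\ell_j\bigr)+O(\ell)=O(\ell).
\end{equation}
The first equality holds because the sizes of any two bridges differ by at most $\ell$ edges. For the second, recall that $T(\ell-1)+T(r)=\rho\ell$ and that $T$ is linear between consecutive integers. So the $j$-th summand is a linear combination of $\ell_j-\ell$ and $r_j-r$, with coefficients that are $O(\ell)$ and do not depend on $j$. Now apply \eqref{eq:disc} on each side of the index $0$.

Given $U$, let $U^*$ be the union of those cliques $W_j$ that have more than half of their vertices in $U$. Let $h$ be the number of maximal runs of consecutive cliques in $U^*$, and let $X=U\triangle U^*$. Denote by $\partial_1$ and $\partial_2$ the numbers of clique edges and of bridge edges with exactly one end in $U$. Then
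\[
\partial_1=\sum_j|X\cap W_j|\,|W_j\setminus X|\ge0.49\ell|X|.
\]
Together with the bound on $|w(v)|$ and \eqref{eq:sumw}, this gives
\begin{equation}\label{eq:cut}
2\bigl(e(U)-\rho|U|\bigr)=\sum_{v\in U}w(v)-\partial_1-\partial_2\le O(h\ell)-\frac{\ell|X|}5-\partial_2.
\end{equation}
If $h=0$, then $X=U$ and \eqref{eq:surplus} follows. Suppose that $h\ge1$. Exactly $2h$ bridges leave $U^*$, and each vertex lies in at most $2\ell$ bridge edges. Therefore
\[
\partial_2\ge\frac{\partial_2}{10}\ge\frac{2hT(\lfloor r\rfloor)-2\ell|X|}{10}\ge\frac{hr(r-1)}{10}-\frac{\ell|X|}5.
\]
So the right-hand side of \eqref{eq:cut} is at most $h\bigl(O(\ell)-r(r-1)/10\bigr)$. By \eqref{eq:large}, this is at most $-10\ell$ for large $C$, and \eqref{eq:surplus} follows again.
\end{proof}

\section{Proof of Lemma \ref{lem:connect}}\label{sec:connect}

Write $K\sim K'$ if each of these ordered $q$-cliques can be reached from the other by a chain of links. Two kinds of links are easy to construct.

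\medskip\noindent\textbf{Replacements.} Suppose that $K$ and $K'$ differ in one coordinate. Change the corresponding label of $\Lambda_K$ from some interval onwards. The defect graph does not grow, so $K\sim K'$.

\medskip\noindent\textbf{Rotations.} In the layout
\[
\cdots(v_1^\ell\cdots v_{q-1}^\ell v_q^{\theta\ell})\ v_1^\ell\ (v_2^\ell\cdots v_q^\ell v_1^{\theta\ell})\cdots,
\]
where the parts in parentheses repeat, each label occupies a subset of a comb. To see this, extend the short intervals of $v_q$ to the left and those of $v_1$ to the right. So this is a link from $(v_1,\dots,v_q)$ to $(v_2,\dots,v_q,v_1)$, and every ordered clique is equivalent to its cyclic shifts.

\medskip
These links are not enough, since the degree condition need not allow us to travel between $q$-cliques by changing one vertex at a time. The next claim changes two at once. For a $k$-clique $Q$, let $R_Q$ be the graph induced by the common neighbors of $Q$, with $R_Q=R$ when $k=0$. Put
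\[
s=\min\Bigl\{6,\Bigl\lceil\frac1{1-\theta}\Bigr\rceil\Bigr\}\ge2.
\]

\begin{claim}\label{cl:jump}
Let $Q$ be an ordered $k$-clique, and suppose that each of the edges $xy$ and $x'y'$ lies in an $s$-clique of $R_Q$. Then $(Q,x,y)\sim(Q,x',y')$. The two edges may intersect or coincide.
\end{claim}

We first derive the lemma from the claim.

\begin{proof}[Proof of Lemma \ref{lem:connect}]
Let $b=(1-\alpha)|V(R)|$. Every vertex has at most $b$ non-neighbors, and $|V(R)|=(k+1+\theta)b$. So any $k+1$ vertices have at least $\theta b>0$ common neighbors. In particular, every smaller clique extends to a $q$-clique. Let $\cK$ be an equivalence class of $\sim$, and call an unordered $q$-clique \emph{reached} if it has an ordering in $\cK$. In view of rotations, we only need to show that all $q$-cliques are reached.

In a graph where any $j+1$ vertices have a common neighbor, any two $(j+1)$-cliques are joined by a sequence of $(j+1)$-cliques in which consecutive ones share at least $j$ vertices. This is trivial for $j=0$. For $j\ge1$, induction applied to a neighborhood joins all cliques through a given vertex. That is enough, because the graph is connected and each edge lies in a $(j+1)$-clique.

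Taking $j=k$ and extending the cliques, we see that it suffices to prove the following: if $X$ is reached and $X'$ shares a $k$-clique $Q$ with $X$, then $X'$ is reached. Write $X=Q\cup\{x,y\}$ and $X'=Q\cup\{x',y'\}$. If $R_Q$ is connected, we use replacements along a walk from $xy$ to $x'y'$.

Suppose that $R_Q$ is disconnected. Then each component has at most $b$ vertices, and $\delta(R_Q)\ge\theta b$. So any $j\le s-1$ vertices of one component have at least
\[
\theta b-(j-1)(1-\theta)b=\bigl(1-j(1-\theta)\bigr)b>0
\]
common neighbors in it. Hence both $xy$ and $x'y'$ lie in $s$-cliques of $R_Q$. In particular, $X$ lies in a $(k+s)$-clique of $R$, and Claim \ref{cl:jump} allows us to swap the last two vertices of any ordering of $X$. Together with rotations, these swaps generate all orderings of $X$. Thus $(Q,x,y)\in\cK$, and one more application of the claim shows that $X'$ is reached.
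\end{proof}

In the proof of the claim, $B(a,u,j)$ denotes the braid with $j$ cliques of size $a$ joined by $u$-bridges. We use \cite[Proposition 4.3]{ADR}: if $j\ge2$ and $u\le a<u(u+1)$, then
\begin{equation}\label{eq:braid}
m_{B(a,u,j)}=\frac{j\binom a2+(j-1)\binom{u+1}2}{ja-1}.
\end{equation}
We also need the fact that a $u$-bridge has maximum density at most $0.3u+O(1)$. Indeed, a subgraph with $i$ and $j$ vertices on the two sides, and $v=i+j$, has at most
\[
ij-T(v-u-1)\le\frac{v^2}4-\frac{\max\{v-u-1,0\}^2}2\le\Bigl(1-\frac1{\sqrt2}\Bigr)(u+1)v
\]
edges, and dividing the number of edges by $v-1$ instead of $v$ adds at most $1/2$.

\begin{proof}[Proof of Claim \ref{cl:jump}]
By symmetry and rotations, it suffices to find a link from $(Q,x,y)$ to $(x',Q,y')$. Let the two $s$-cliques be $\{x,y_1,\dots,y_{s-1}\}$ and $\{x',y_1',\dots,y'_{s-1}\}$, where $y_1=y$ and $y_1'=y'$. Put $u=m-k\lfloor2\rho\rfloor$. Since $1/\tau=2\kappa+\tau$, Proposition \ref{prop:rho}(c) gives $u=(2\theta+\tau)\rho+O(1+\kappa)$. By \eqref{eq:large}, $u\ge2$ and
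\begin{equation}\label{eq:u}
u/\rho=2\theta+\tau+O(1/C).
\end{equation}
The quantity $2\theta+\tau$ increases with $\theta$ and decreases with $k$. This gives the bounds on it in Table \ref{tab}. The last row of the table is established below.

\begin{table}[ht]
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|c|c|c|c|}\hline
 & $s=2$, $k\ge1$ & $s=3$ & $s=4,5$ & $s=6$\\\hline
$\theta$ & $1/2$ & $2/3$ & $4/5$ & $1$\\\hline
$2\theta+\tau$ & $1.31$ & $1.87$ & $2.09$ & $2.42$\\\hline
$m_\Gamma$, up to $O(1)$ & $3u/4$ & $u/2$ & $7u/15$ & $2u/5$\\\hline
\end{tabular}
\medskip
\caption{Upper bounds used in Cases A and B.}\label{tab}
\end{table}

Define integers $c$ and $a$ and a string of intervals $E$ as follows:
\[
\begin{array}{llll}
\text{Case A }(s\ge3): & c=\lfloor2\rho\rfloor, & a=\lceil u/(s-1)\rceil, & E=y^{\theta\ell}y_{s-1}^c;\\[2pt]
\text{Case B }(s=2,\ k\ge1): & c=\lfloor2\rho\rfloor, & a=u, & E=y^\ell;\\[2pt]
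\text{Case C }(s=2,\ k=0): & c=2a, & a=\lceil m/2\rceil, & E=y^m.
\end{array}
\]
In Case C we have $\kappa\le1/2$, and hence
\begin{equation}\label{eq:C}
\ell\ge0.894m-O(1)\qquad\text{and}\qquad\rho\ge0.618m-O(1).
\end{equation}
In all three cases, with $|E|$ denoting the length of $E$,
\begin{equation}\label{eq:gaps}
\max\{a,\ell\}\le c\le2\rho,\qquad k\ell+|E|\ge m,\qquad(k+1)c+(s-2)a\ge m.
\end{equation}
The first assertion follows from \eqref{eq:large}, \eqref{eq:u}, and \eqref{eq:C}. The second is trivial in Case C. It follows from $\ell+g\ge m$ in Case A, and from $\sqrt{1+\kappa^2}\le k+0.81$ in Case B. The third is trivial in Case C, and otherwise follows from $c\ge a$ and $kc+(s-1)a\ge m$.

For $Q=(v_1,\dots,v_k)$ write $Q^z=v_1^z\cdots v_k^z$, and let $E'$ be the mirror image of $E$ with primed labels. Our link is the concatenation of three parts:
\begin{align*}
\text{left:}\quad&\cdots(Q^\ell x^\ell y^{\theta\ell})\ Q^\ell x^\ell E,\\
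\text{middle:}\quad&Q^c\ x^c\,y_1^a\cdots y_{s-1}^a\ Q^c\ (y'_{s-1})^a\cdots(y_1')^a\,(x')^c\ Q^c,\\
\text{right:}\quad&E'\,(x')^\ell Q^\ell\ \bigl((y')^{\theta\ell}(x')^\ell Q^\ell\bigr)\cdots.
\end{align*}
A defect edge either joins two positions carrying the same symbol, or joins one of the symbols $x,y_i$ to one of $x',y_j'$. We allow for all edges of the second kind, so coincidences between primed and unprimed labels do no harm.

No defect edge joins the left part to the rest. For the symbols in $Q$ and for $x$, the relevant gap has length at least $k\ell+|E|\ge m$. For $y_{s-1}$, and for the primed symbols, it has length at least $(k+1)c+(s-2)a\ge m$. For $y_1$ in Case A it has length $(k+2)c\ge\ell+g\ge m$. No other symbol occurs on the left. The same estimates separate the right part from the rest, so we may treat the three parts one at a time.

\medskip\noindent\textbf{The outer parts.} Each label of the left part occupies a subset of a comb, with two exceptions. In Case A the interval $y_{s-1}^c$ spans a clique, of maximum density $c/2\le\rho$. In Case C the label $y$ spans disjoint cliques of size at most $m$, together with a graph in which every vertex has at most $m-\lfloor\ell\rfloor$ neighbors to its right. By \eqref{eq:C}, the maximum density of this union is at most
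\[
m/2+m-\lfloor\ell\rfloor\le0.606m+O(1)\le\rho.
\]
So the left part is sparse, and likewise the right part.

\medskip\noindent\textbf{The middle part in Case C.} This is $x^{2a}y^a(y')^a(x')^{2a}$. Regard its $2a$ central positions as one clique. The interval $x^{2a}$ sends at most an $a$-bridge to $(y')^a$, the interval $(x')^{2a}$ sends at most an $a$-bridge to $y^a$, and there are no other defect edges between the three cliques. So the defect graph is contained in a copy of $B(2a,a,3)$. By \eqref{eq:braid} and \eqref{eq:C}, its maximum density is at most $7a/6\le7m/12+1\le\rho$.

\medskip\noindent\textbf{The middle part in Cases A and B.} Since $kc+(s-1)a\ge m$, each displayed interval $v_i^c$, $x^c$, or $(x')^c$ spans a component $K_c$, which is sparse. The rest is contained in a graph $\Gamma$ made of $2(s-1)$ cliques $K_a$ and a $u$-bridge across the central $Q^c$.

If $s=2$, then $\Gamma=B(u,u,2)$, and \eqref{eq:braid} gives $m_\Gamma\le3u/4+O(1)$. If $s=3$, the two inner cliques lie in a copy of $K_{2a}$, which has maximum density $a$. Add the remaining vertices from the center outwards. The $j$-th one on either side brings at most $(j-1)+(a+1-j)=a$ edges, so $m_\Gamma\le a\le u/2+1$. If $s\ge4$, we add the maximum densities of the cliques and of the bridge, and obtain
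\[
m_\Gamma\le\frac u{2(s-1)}+0.3u+O(1).
\]
This proves the last row of Table \ref{tab}. In every column of the table, \eqref{eq:u} now gives $m_\Gamma\le(0.99+O(1/C))\rho\le\rho$. Hence the layout is a link.
\end{proof}

\section{Concluding remarks}\label{sec:rem}

\subsection*{I}
Let us compare Corollary \ref{cor:over} with \eqref{eq:ADR2}. Fix $k\ge2$, let $\lambda=\lambda_{k,m}$, and write $\{x\}$ for the fractional part of $x$. For $x=j/k$ with $j\in[m]$,
\[
f_{k,m}(x)=\hat f_{k,m}(\lambda)+\frac{(k^2+1)(x-\lambda)^2+\{x\}(1-\{x\})}{2x}.
\]
So the lower bound in \eqref{eq:ADR2} is strict unless $\lambda$ is an integer. Suppose that $0.4\le\{\lambda\}\le0.6$. Then the numerator is at least $4/5$ for every integer $x$, but at most $9/16$ for the multiple of $1/k$ nearest to $\lambda$. Thus, for large $m$, the upper bound is strict as well. Since $\lambda=(m+1/2)/\sqrt{k^2+1}+o(1)$ is equidistributed modulo $1$, both bounds are strict for a set of $m$ of lower density at least $1/5$.

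\subsection*{II}
Problem 6.1 of \cite{ADR} asks for the order of magnitude of the threshold, whereas Corollary \ref{cor:eps} gives only its exponent. Theorem \ref{thm:lower} already has the required form. The loss in Theorem \ref{thm:upper} comes from decreasing $\alpha$, from the constant $\nu$ in \eqref{eq:mF}, and from the logarithm in Theorem \ref{thm:FKNP}.

\begin{prob}
Under the assumptions of Theorem \ref{thm:upper}, does every $p\gg n^{-1/\rho_m(\kappa)}$ suffice at $\alpha$?
\end{prob}

\subsection*{III}
Theorem \ref{thm:upper} needs some lower bound on $m$. For instance, $\rho_5(1)=7/4$, while $\bar d_{1,5}(n)=n^{-1/2}$ (see \cite{ADRRS,ADR}). For small $m$ a single clique of the optimal braid can be denser than the whole braid, and then Lemma \ref{lem:comb} fails. It would be interesting to find $\eta_m(\alpha)$ for all $m<C(1-\alpha)^{-3}$, and to see where the jumps of the exponent disappear.

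\appendix
\section{Proofs of Proposition \ref{prop:rho} and Corollary \ref{cor:eps}}\label{app}

\begin{proof}[Proof of Proposition \ref{prop:rho}]
(a) Let $i=\lfloor x\rfloor$ and $j=\min\{\lfloor\kappa x\rfloor,m\}$. Then $T(x-1)=ix-T(i)$ and $T(m-\kappa x)=T(m)-T(j)-(m-j)\kappa x$. Hence
\[
f_{\kappa,m}(x)=i-\kappa(m-j)+\frac{T(m)-T(i)-T(j)}x.
\]
So the continuous function $f_{\kappa,m}$ is strictly decreasing on $(0,\ell]$ and nondecreasing on $[\ell,\infty)$. The condition in \eqref{eq:ell} holds once $x\ge m$ or $\kappa x\ge m$, and it can start to hold only where $x$ or $\kappa x$ is an integer. Finally, $T(m)\le T(\lfloor\ell\rfloor)+T(\lfloor g\rfloor)\le T(\lfloor\ell\rfloor+\lfloor g\rfloor)$.

(b) The equality $f_{\kappa,m}(x)=0$ requires $x\le1$ and $\kappa x\ge m$, which is impossible. As $T$ is $m$-Lipschitz on $(-\infty,m]$, each $f_{\kappa,m}(x)$ is $m$-Lipschitz in $\kappa$, and so is their minimum. Let $\kappa<\kappa'<m$. If $g<m$, then $f_{\kappa',m}(\ell)<f_{\kappa,m}(\ell)$. If $g=m$, then $f_{\kappa',m}(m/\kappa')<f_{\kappa,m}(m/\kappa)=\rho$, because $T(x-1)/x$ is strictly increasing for $x\ge1$.

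(c) For $z\ge0$ we have $|\sqrt{2T(\lfloor z\rfloor)}-z|\le1$. By the triangle inequality,
\[
\sqrt{2T(\lfloor x\rfloor)+2T(\lfloor\kappa x\rfloor)}=x\sqrt{1+\kappa^2}+O(1).
\]
This gives the estimate for $\ell$, and then the one for $r=m-\kappa\ell$. The estimates for $\rho$ follow from $T(z)=z^2/2+O(z)$, the bounds $\ell\ge1$ and $0\le r\le\ell$, and the identity $1+\tau^2=2\tau\sqrt{1+\kappa^2}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:eps}]
Here $\kappa-1=4\eps/(1-2\eps)\le1/m$. For $\kappa=1$ the number defined in \eqref{eq:ell} is $\ell_m$. So for our $\kappa$ the condition in \eqref{eq:ell} fails when $x<\ell_m/\kappa$ and holds when $x=\ell_m$. Neither $x$ nor $\kappa x$ is an integer strictly between these two points, and hence $\ell\in\{\ell_m/\kappa,\ell_m\}$. It remains to compute
\[
f_{\kappa,m}(\ell_m)=f-(\kappa-1)(m-\ell_m),\qquad f_{\kappa,m}(\ell_m/\kappa)=f-(\kappa-1)(\ell_m-1-f),
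\]
and to apply Corollary \ref{cor:main}.
\end{proof}

\end{document}
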